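# Short proofs of the sparse reconstruction theorems for spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galicza and Pete proved that strong spatial mixing rules out random sparse reconstruction. In particular, the Ising model on Euclidean boxes has no sparse reconstruction anywhere in the high temperature regime. We derive their theorem, with a bound linear in the revealment, from the classical Poincaré inequality by expanding one square. The proof is self-contained. For Ising models, a one-spin comparison bounds the expected clue by the susceptibility times the revealment. The same comparison gives elementary proofs for the tree uniqueness regime and for the Curie–Weiss model, including its critical point.

## 1. Introduction

Let $V$ and $S$ be finite sets, and let $\sigma\in S^V$ have law $\mu$. Norms and inner products are those of $L^2(\mu)$. For $U\subseteq V$, let $P_Uf=\mu(f\mid\sigma_U)$, an orthogonal projection. For nonconstant $f$, put
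$$\operatorname{clue}(f\mid U)=\frac{\operatorname{Var}(P_Uf)}{\operatorname{Var}(f)}.$$

Throughout, $\mathcal U$ is a random subset of $V$ independent of $\sigma$, and $\mathbb P,\mathbb E$ refer to $\mathcal U$. Its *revealment* is $\delta=\max_v\mathbb P(v\in\mathcal U)$. A sequence of measures has *no random sparse reconstruction* if $\delta_n\to0$ forces $\mathbb E\operatorname{clue}(f_n\mid\mathcal U_n)\to0$ for all $f_n$.

Bounds for random sets also apply to a fixed set $U$ when $\mu$ and $f$ are invariant under a transitive group. Indeed, a uniform translate of $U$ has the same clue and has revealment $|U|/|V|$.

Let $V$ be the torus $\mathbb Z_n^d$ or the box $\{0,\dots,n\}^d$, and write $\partial\Lambda$ for the outer vertex boundary of $\Lambda$ in $V$. Following [GP, Definition 5.1], a *Markov field with strong spatial mixing* (SSM) comes with a law $\mu_\Lambda^\psi$ on $S^\Lambda$ for every cube $\Lambda\subseteq V$ and every $\psi\in S^{\partial\Lambda}$. These laws satisfy two conditions, with constants $a,b>0$.

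- Given the spins outside $\Lambda$, the law of $\sigma_\Lambda$ is almost surely $\mu_\Lambda^{\sigma_{\partial\Lambda}}$.
- If $\psi,\psi'$ differ only at $v$, then the marginals of $\mu_\Lambda^\psi$ and $\mu_\Lambda^{\psi'}$ on any $B\subseteq\Lambda$ have total variation distance at most $be^{-a\operatorname{dist}(v,B)}$.

Mixing is assumed only for cubes, and $\mu$ need not have full support.

### Results

The main theorem is [GP, Theorem 1.10], which says that SSM implies no random sparse reconstruction. We prove it in a stronger form.

**Theorem 1.** *For a Markov field with SSM on a torus or a box, and for all $f$ and $\mathcal U$,*
$$\mathbb E\operatorname{clue}(f\mid\mathcal U)\le C(a,b,d)\,\delta.$$

Next fix couplings $J_{uv}\ge0$ on any finite set $V$. For $W\subseteq V$ and $g\in\mathbb R^W$, the Ising measure on $\{\pm1\}^W$ is
$$\mu_{W,g}(\sigma)\propto\exp\Big(\sum_{\{u,v\}\subseteq W}J_{uv}\sigma_u\sigma_v+\sum_{v\in W}g_v\sigma_v\Big).$$
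Define
$$A=\max_v\sum_{\omega}\prod_{e\in\omega}\tanh J_e,\qquad \chi=\max_v\sum_u\mu_{V,0}(\sigma_u\sigma_v).$$
Here $\omega$ ranges over self-avoiding walks from $v$, including the walk of length zero. The quantity $\chi$ is the zero-field susceptibility.

**Theorem 2.** *For every Ising measure $\mu_{V,g}$, and for all $f$ and $\mathcal U$,*
$$\text{(i)}\ \ \mathbb E\operatorname{clue}(f\mid\mathcal U)\le A\delta,\qquad\qquad\text{(ii)}\ \ \mathbb E\operatorname{clue}(f\mid\mathcal U)\le\chi\delta.$$

Part (i) contains the tree uniqueness and Curie–Weiss theorems [GP, Theorems 1.11 and 1.14]. Part (ii) covers Euclidean boxes at every $\beta<\beta_c$. Section 5 proves the converse direction, reconstruction of majority when $\chi\to\infty$ [GP, Theorem 1.6].

### Previous proofs

For product measures the bound is $\delta$ [GP1]. For dependent spins, [GP] uses three different arguments.

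- **SSM.** They build a Markov chain from $\mathcal U$ and a random tiling with corridors [BCSV], at a scale depending on $\delta$. They separate good and bad tiles and bound the mixing rate. This gives $\delta^{1/(d+1)}$ up to logarithms, which an amplification theorem improves to $O(\sqrt\delta)$.
- **Tree uniqueness.** They combine aggregate spatial mixing, the censoring theory of [BCV], and amplification.
- **Curie–Weiss.** They use Shearer's inequality, an entropy estimate and limit theorems for the magnetization. This treats non-degenerate Boolean functions.

The only other route I know is to combine the approximate Shearer inequalities of [CP, B+, CCP], where they apply, with amplification. Those inequalities rest on multiscale recursions, local-to-global theorems or stochastic localization.

### What is new

The new step is Lemma 3, which turns a Poincaré inequality directly into the linear clue bound. The spin system then enters only through a standard estimate that does not involve $\mathcal U$. No tilings, good and bad cubes, $\delta$-dependent scales, mixing times or amplification are needed.

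Theorem 2 is a new application of known tools. These are coupling independence [CZ], which Chen and Feng [CF] used to contract block dynamics, and the self-avoiding walk recursion [W, CF].

Theorems 1 and 2(i) are proved from scratch. Theorem 2(ii) uses the Ding–Song–Sun inequality [DSS], on which [GP] also relies to reach $\beta_c$. The factor of IID results and the planar sublattice theorem of [GP] are not treated here.

## 2. A Poincaré inequality bounds the clue

Given blocks $\Lambda_1,\dots,\Lambda_m\subseteq V$, with repetitions allowed, let $Q_i=I-P_{V\setminus\Lambda_i}$.

**Lemma 3.** *Suppose that each block has at most $s$ sites, that each $Q_i$ commutes with all but at most $D$ of the $Q_j$, and that for some $\gamma>0$,*
$$\gamma\operatorname{Var}(f)\le\sum_i\|Q_if\|^2\quad\text{for all }f.\tag{1}$$
*Then $\mathbb E\operatorname{clue}(f\mid\mathcal U)\le s(1+D/\gamma)\,\delta$.*

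*Proof.* Let $f$ have mean zero and norm one. By (1), the operator $H=\sum_iQ_i$ is at least $\gamma$ on mean-zero functions. Put $h=H^{-1}f$ and $f_i=Q_ih$. Then
$$\sum_if_i=f,\qquad\sum_i\|f_i\|^2=\langle h,f\rangle\le1/\gamma.$$

If $U$ misses $\Lambda_i$, then $P_UQ_i=0$. Also, $\mathcal U$ meets any given block with probability at most $s\delta$. Write $x=x^+-x^-$ for the positive and negative parts of a number. Then
$$\mathbb E\|P_{\mathcal U}f\|^2\le\mathbb E\Big\|\sum_{i:\,\Lambda_i\cap\mathcal U\ne\emptyset}f_i\Big\|^2\le s\delta\sum_{i,j}\langle f_i,f_j\rangle^+=s\delta\Big(1+\sum_{i,j}\langle f_i,f_j\rangle^-\Big).$$

If $Q_i$ and $Q_j$ commute, then $\langle f_i,f_j\rangle=\|Q_iQ_jh\|^2\ge0$. For the remaining pairs, use $\langle f_i,f_j\rangle^-\le\frac12(\|f_i\|^2+\|f_j\|^2)$. The last sum is therefore at most $D\sum_i\|f_i\|^2\le D/\gamma$. ∎

Positivity of commuting cross terms is familiar from Knabe's argument and the Bochner method [K, BCDP, LL]. There it is used to prove a spectral gap, whereas here the gap is the input.

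In a Markov field, two disjoint non-adjacent blocks are conditionally independent given all other spins, so their projections commute. Take the blocks to be single sites, on a graph of maximum degree $\Delta$. If the rate-one Glauber dynamics has gap $\gamma$, the lemma gives
$$\mathbb E\operatorname{clue}(f\mid\mathcal U)\le(1+\Delta/\gamma)\,\delta.$$
This proves one direction of [GP, Question 8.11] for bounded-degree Markov fields.

## 3. Proof of Theorem 1

It remains to check that SSM gives (1) for cubes of bounded size. This is classical (see, for example, [DSVW]). We include a proof, which uses mixing only on cubes.

Let $\operatorname{Lip}(f)$ be the maximum of $|f(x)-f(y)|$ over $x,y\in S^V$ differing at one site. It is the Lipschitz constant for Hamming distance. The following observation is due to M.-F. Chen; see [LP, Theorem 13.1].

**Lemma 4.** *Let $T$ be an average of conditional expectations $P_U$, each given by a kernel defined on all of $S^V$. If $\operatorname{Lip}(Tf)\le\theta\operatorname{Lip}(f)$ for all $f$, then $\langle f,Tf\rangle\le\theta\|f\|^2$ for all mean-zero $f$.*

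*Proof.* Let $\lambda\ge0$ be the top eigenvalue of $T$ on the mean-zero functions in $L^2(\mu)$. Take an eigenfunction $\varphi$, extended arbitrarily off the support of $\mu$. It takes different values at two points $x,y$ of the support, and
$$\lambda^k|\varphi(x)-\varphi(y)|=|T^k\varphi(x)-T^k\varphi(y)|\le\theta^k|V|\operatorname{Lip}(\varphi).$$
Letting $k\to\infty$ gives $\lambda\le\theta$. ∎

We will choose $L=L(a,b,d)$. We may assume $n\ge4L$, since the expected clue is always at most $\mathbb P(\mathcal U\neq\emptyset)\le|V|\delta$.

Let $\Lambda$ be a cube of side at most $2L$, and define $P_{V\setminus\Lambda}$ everywhere using the laws $\mu_\Lambda^\psi$. Put
$$r=\lceil(d/a)\log(2L)\rceil,\qquad K=(2r+1)^d+b=O(\log^dL).$$
If $\operatorname{Lip}(f)\le1$ and $x,y$ differ only at $v$, then
$$|P_{V\setminus\Lambda}f(x)-P_{V\setminus\Lambda}f(y)|\le\begin{cases}0,&v\in\Lambda,\\ 1,&v\notin\Lambda\cup\partial\Lambda,\\ K,&v\in\partial\Lambda.\end{cases}$$
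In the first two cases the two laws on $\Lambda$ coincide. In the third, SSM couples them to agree at all sites farther than $r$ from $v$, except with probability at most $be^{-ar}\le b/|\Lambda|$. The expected Hamming distance between the resampled configurations is then at most $K$.

Given a list of $m$ such cubes, let $N(v)$ count those containing $v$, and let $N'(v)$ count those with $v$ on their boundary. Apply Lemma 4 to
$$T=\frac1m\sum_iP_{V\setminus\Lambda_i}=I-\frac1m\sum_iQ_i.$$
The three cases allow $\theta=1-\gamma/m$, where
$$\gamma=\min_v\big(N(v)-KN'(v)\big).$$
Thus (1) holds with this $\gamma$.

**Torus.** Take all cubes of side $L$. Then $N(v)=L^d$ and $N'(v)=2dL^{d-1}$, so $\gamma\ge1$ for large $L$.

**Box.** For each integer $\ell\in(L,2L]$, take all cubes of side $\ell$ in $\mathbb Z^d$ that meet $V$. Slide each by the least amount that puts it inside $V$, keeping multiplicities.

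We count in one coordinate. The two end intervals of length $\ell$ occur $\ell$ times each, and all other intervals occur once. A point $t$ therefore lies in between $\ell$ and $2\ell$ intervals of length $\ell$. It lies on the boundary of at most two distinct intervals of each length, and these can be end intervals only when $\ell=t$ or $\ell=n-t$. Over all lengths, it lies on the boundary of at most $6L$ intervals. Hence
$$N(v)\ge L^{d+1},\qquad N'(v)\le d\cdot6L\cdot(4L)^{d-1},$$
and again $\gamma\ge1$ for large $L$.

Fix such an $L$. Each block has at most $(2L)^d$ sites, and the number of blocks meeting it or its boundary is bounded in terms of $L$ and $d$. Its projection commutes with those of all other blocks. Lemma 3 now proves Theorem 1. ∎

## 4. The Ising model

For Ising measures we can apply Lemma 4 directly to $T=\mathbb EP_{\mathcal U}$, with no blocks at all. For $v\in W\subseteq V$, let
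$$\kappa(W,v)=\sup_{g,\ \operatorname{Lip}(\varphi)\le1}\big|\mu_{W,g}(\varphi\mid\sigma_v=1)-\mu_{W,g}(\varphi\mid\sigma_v=-1)\big|,$$
and let $\kappa=\max_{W,v}\kappa(W,v)$.

### Proof of Theorem 2

Let $x,y$ differ only at $v$. If $v\notin U$, then $P_Uf(x)=P_Uf(y)$. If $v\in U$, the common spins on $U\setminus\{v\}$ act as an external field on the remaining sites, so $|P_Uf(x)-P_Uf(y)|\le\kappa\operatorname{Lip}(f)$.

Averaging over $\mathcal U$ gives $\operatorname{Lip}(Tf)\le\kappa\delta\operatorname{Lip}(f)$. Since $\langle f,Tf\rangle=\mathbb E\|P_{\mathcal U}f\|^2$, Lemma 4 yields
$$\mathbb E\operatorname{clue}(f\mid\mathcal U)\le\kappa\delta.$$

**(i) $\kappa\le A$.** By induction on $|W|$, it suffices to show that
$$\kappa(W,v)\le1+\sum_{w\in W\setminus\{v\}}\tanh(J_{vw})\,\kappa(W\setminus\{v\},w).\tag{2}$$

Changing $\sigma_v$ from $-1$ to $1$ has two effects. It changes one argument of $\varphi$, which costs at most $1$. It also raises the field at each $w\in W\setminus\{v\}$ by $2J_{vw}$. Raise these fields one at a time.

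Raising the field at $w$ by $2J$ does not change the conditional law given $\sigma_w$. For some $z\in\mathbb R$, it changes the probability that $\sigma_w=1$ by
$$\frac{\tanh(z+J)-\tanh(z-J)}2=\frac{\sinh2J}{\cosh2z+\cosh2J}\le\tanh J.$$
So it changes the expectation of $\varphi$ by at most $\tanh(J)\,\kappa(W\setminus\{v\},w)$. This proves (2).

**(ii) $\kappa\le\chi$.** The Ding–Song–Sun inequality [DSS, Theorem 1.1, with $h=\infty$ at $v$ and $h=0$ elsewhere] states that
$$\tfrac12\big[\mu_{W,g}(\sigma_u\mid\sigma_v=1)-\mu_{W,g}(\sigma_u\mid\sigma_v=-1)\big]\le\mu_{W,0}(\sigma_u\sigma_v).$$
By the FKG inequality, the two conditional measures have a monotone coupling. The left side is the probability that this coupling disagrees at $u$. By Griffiths' inequality, the right side is at most $\mu_{V,0}(\sigma_u\sigma_v)$. Summing over $u$ gives $\kappa\le\chi$. ∎

The constant $\chi$ is optimal on every transitive graph at zero field. Equality holds when $f=\sum_u\sigma_u$ and $\mathcal U$ is a uniform single site, because $P_{\{v\}}f=\chi\sigma_v$.

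### Consequences

**Tree uniqueness.** Put coupling $\beta$ on the edges of a graph of maximum degree $\Delta$, and let $t=\tanh\beta$. If $(\Delta-1)t<1$, then
$$A\le1+\frac{\Delta t}{1-(\Delta-1)t}.$$
This proves [GP, Theorem 1.11].

**Curie–Weiss.** Here $|V|=n$ and $J_{uv}=\beta/n$. The number of self-avoiding walks of length $k$ from a vertex is $(n-1)\cdots(n-k)\le n^ke^{-k^2/(2n)}$. Hence
$$A\le\sum_{k\ge0}\beta^ke^{-k^2/(2n)}\le\begin{cases}1/(1-\beta),&\beta<1,\\ 1+\sqrt{\pi n/2},&\beta=1.\end{cases}$$
So there is no random sparse reconstruction for $\beta<1$. At $\beta=1$, the expected clue tends to zero when $\delta=o(n^{-1/2})$. In particular, the clue tends to zero for transitive $f$ and fixed sets of size $o(\sqrt n)$. This is [GP, Theorem 1.14], now for all real-valued functions.

**Euclidean boxes and tori, $\beta<\beta_c$.** On a box, Griffiths' inequality bounds $\chi$ by the infinite-volume susceptibility, which is finite [ABF]. Boundary conditions are external fields, so Theorem 2(ii) rules out random sparse reconstruction under every boundary condition. On tori, Theorem 1 applies, because SSM holds for all $\beta<\beta_c$ [DSS, Corollary 1.8].

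**The critical planar torus.** On $\mathbb Z_n^2$ at $\beta_c$, the standard estimates of [DHN] give $\chi\asymp n^{7/4}$. Every transitive $f$ therefore satisfies
$$\operatorname{clue}(f\mid U)\le C|U|/n^{1/4}.$$
Theorem 5 below gives reconstruction from suitable sets with $|U|\gg n^{1/4}$. On the torus, this closes the gap between $n^{1/8}$ and $n^{1/4}$ left in [GP, Question 8.8].

## 5. Reconstruction when the susceptibility diverges

Consider a sequence of zero-field Ising models on transitive graphs, and write $N=|V|$. The normalized magnetization $X=(N\chi)^{-1/2}\sum_v\sigma_v$ has mean zero and norm one. Let $\mathrm{Maj}=\operatorname{sign}X$. As in [GP], we estimate $X$ by sampling.

**Theorem 5.** *Let $\mathcal U$ be a Bernoulli($p$) subset, or a uniform subset of size $pN$, where $p\chi\to\infty$. Then, in probability,*
$$\operatorname{clue}(X\mid\mathcal U)\to1,\qquad\operatorname{clue}(\mathrm{Maj}\mid\mathcal U)\ge\tfrac13-o(1).$$
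*Moreover, $\operatorname{clue}(\mathrm{Maj}\mid\mathcal U)\to1$ in probability if*
$$\lim_{t\downarrow0}\limsup\mu(|X|\le t)=0.\tag{3}$$

*Proof.* Put $Y=p^{-1}(N\chi)^{-1/2}\sum_{v\in\mathcal U}\sigma_v$ and $\varepsilon=\|X-Y\|$, which is a function of $\mathcal U$. For fixed $\sigma$, the estimator $Y$ has mean $X$ and variance at most $1/(p\chi)$. So $\mathbb E\varepsilon^2\to0$. The first claim follows from $\operatorname{clue}(X\mid\mathcal U)\ge1-\varepsilon^2$.

Lebowitz's inequality [Le] bounds each four-point function by the sum over its three pairings. Thus $\mu(X^4)\le3$, and Hölder's inequality gives $\mu(|X|)\ge1/\sqrt3$. Since $Y$ is a mean-zero function of $\sigma_{\mathcal U}$ and $|\mathrm{Maj}|\le1$,
$$\sqrt{\operatorname{clue}(\mathrm{Maj}\mid\mathcal U)}\ge\frac{\langle\mathrm{Maj},Y\rangle}{\|Y\|}\ge\frac{1/\sqrt3-\varepsilon}{1+\varepsilon}.$$

Finally, for every $t>0$,
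$$\mu(\operatorname{sign}Y\ne\operatorname{sign}X)\le\mu(|X|\le t)+\varepsilon^2/t^2.$$
Under (3), the left side tends to zero in probability, while $\operatorname{Var}(\mathrm{Maj})\to1$ by spin-flip symmetry. This proves the last claim. ∎

If $\chi\to\infty$, take $p=\chi^{-1/2}$ and fix a typical realization of $\mathcal U$. This gives deterministic sets of size $o(N)$ with the stated clues. If $\chi$ stays bounded, Theorem 2(ii) rules out sparse reconstruction of every function.

The cases listed in [GP, Theorem 1.6] follow from the same classical facts about the models that are quoted there.

- **A unique giant cluster.** In the random cluster representation, the clusters receive independent fair signs. Suppose that, with high probability, the largest has at least $\lambda N$ sites and the second largest has $o(N)$. The other clusters then contribute conditional variance $o(N^2)$ to $\sum_v\sigma_v$. Since $\chi\le N$, we get $|X|\ge\lambda/2$ with high probability, and (3) holds.
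- **Tori.** For $\beta\ge\beta_c$, we have $\chi\to\infty$ by Griffiths' inequality and the divergence of the critical susceptibility [Si]. For $\beta$ bounded away from $\beta_c$ from above, there is a unique giant cluster [Pi, Bo].
- **Curie–Weiss.** We have $\chi\asymp\sqrt n$ at $\beta=1$ and $\chi\asymp n$ for $\beta>1$. In both cases $X$ has a limit law with no atom at zero [EN]. All sets of a given size have the same clue. So both clues tend to one when $|U|\gg\sqrt n$ at $\beta=1$, and when $|U|\to\infty$ for $\beta>1$.

## References

[ABF] M. Aizenman, D. Barsky, R. Fernández, The phase transition in a general class of Ising-type models is sharp, *J. Stat. Phys.* 47 (1987).

[B+] A. Blanca, P. Caputo, Z. Chen, D. Parisi, D. Štefankovič, E. Vigoda, On mixing of Markov chains: coupling, spectral independence, and entropy factorization, arXiv:2103.07459.

[BCDP] A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, *J. Funct. Anal.* 232 (2006).

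[BCSV] A. Blanca, P. Caputo, A. Sinclair, E. Vigoda, Spatial mixing and nonlocal Markov chains, *Random Structures Algorithms* 55 (2019).

[BCV] A. Blanca, Z. Chen, E. Vigoda, Swendsen–Wang dynamics for general graphs in the tree uniqueness region, *Random Structures Algorithms* 56 (2020).

[Bo] T. Bodineau, Slab percolation for the Ising model, *Probab. Theory Related Fields* 132 (2005).

[CCP] P. Caputo, Z. Chen, D. Parisi, Factorizations of relative entropy using stochastic localization, arXiv:2503.19419.

[CF] X. Chen, W. Feng, Rapid mixing via coupling independence for spin systems with unbounded degree, arXiv:2407.04672.

[CP] P. Caputo, D. Parisi, Block factorization of the relative entropy via spatial mixing, *Comm. Math. Phys.* 388 (2021).

[CZ] X. Chen, X. Zhang, A near-linear time sampler for the Ising model with external field, *SODA* 2023.

[DHN] H. Duminil-Copin, C. Hongler, P. Nolin, Connection probabilities and RSW-type bounds for the two-dimensional FK Ising model, *Comm. Pure Appl. Math.* 64 (2011).

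[DSS] J. Ding, J. Song, R. Sun, A new correlation inequality for Ising models with external fields, *Probab. Theory Related Fields* 186 (2023); arXiv:2107.09243.

[DSVW] M. Dyer, A. Sinclair, E. Vigoda, D. Weitz, Mixing in time and space for lattice spin systems: a combinatorial view, *Random Structures Algorithms* 24 (2004).

[EN] R. Ellis, C. Newman, Limit theorems for sums of dependent random variables occurring in statistical mechanics, *Z. Wahrsch. Verw. Gebiete* 44 (1978).

[GP] P. Galicza, G. Pete, Sparse reconstruction in spin systems II: Ising and other factor of IID measures, *Probab. Theory Related Fields* (2025). Numbering follows arXiv:2406.09232.

[GP1] P. Galicza, G. Pete, Sparse reconstruction in spin systems I: iid spins, *Israel J. Math.* (2024).

[K] S. Knabe, Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets, *J. Stat. Phys.* 52 (1988).

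[Le] J. Lebowitz, GHS and other inequalities, *Comm. Math. Phys.* 35 (1974).

[LL] J. Leake, A. Li, Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model, arXiv:2611.05228.

[LP] D. Levin, Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., AMS, 2017.

[Pi] A. Pisztora, Surface order large deviations for Ising, Potts and percolation models, *Probab. Theory Related Fields* 104 (1996).

[Si] B. Simon, Correlation inequalities and the decay of correlations in ferromagnets, *Comm. Math. Phys.* 77 (1980).

[W] D. Weitz, Counting independent sets up to the tree threshold, *STOC* 2006.
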